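# Dense halves in $K_4$-free graphs: a computer-free bound of $0.066$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $K_4$-free graph on $n$ vertices has a balanced bipartition with at most $0.066n^2+4n$ edges in each part. The best previous constant was $0.0671$, obtained by Buczek, Grzesik and Kuc with flag algebras, and the conjectured optimum is $425/6498=0.06540\ldots$. For graphs with an independent set of size at least $n/2$ we obtain the constant $0.0655$.

## 1. Introduction

Let $D^b_{2,\infty}(G)$ be the minimum of $\max\{e(A),e(B)\}$ over all partitions $V(G)=A\cup B$ with $\bigl||A|-|B|\bigr|\le1$. Balogh, Clemen and Lidický [1] conjectured that $D^b_{2,\infty}(G)\le n^2/16$ for $K_4$-free graphs of even order $n$. Xu and Zhang [5] disproved this and proved the upper bound $0.074n^2$ for large even $n$.

The best previous bounds are due to Buczek, Grzesik and Kuc [2]. Using computer-assisted flag algebra calculations, they proved
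$$D^b_{2,\infty}(G)\le0.0671n^2+5n^{5/3}.$$
They also showed that the join of an independent set of size $32n/57$ with a balanced blow-up of $C_5$ attains $\frac{425}{6498}n^2$, and conjectured that this is asymptotically optimal.

**Theorem 1.** *Every $K_4$-free graph $G$ on $n$ vertices satisfies $D^b_{2,\infty}(G)\le0.066n^2+4n$.*

This reduces the gap between the upper and lower constants from about $0.0017$ to less than $0.0006$. The conjecture itself remains open. On a class containing the conjectured extremal graphs, we come within $0.0001$ of it.

**Theorem 2.** *If, in addition, $G$ has an independent set of size at least $n/2$, then $D^b_{2,\infty}(G)\le0.0655n^2+4n$.*

The main new tool is a continuity argument (Section 3). Three disjoint independent sets determine three paths of bisections, and one of these paths contains a bisection whose sides span equally many edges. There we may estimate any convex combination of the two sides instead of their maximum. These bisections resemble the edge cuts of [2], but their splitting ratio is allowed to vary. As in [5], we treat graphs with a large independent set separately.

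## 2. Fractional halves

Replace each vertex of $G$ by a half-open interval of length $1/n$, so that the vertex set becomes $V=[0,1)$ with the inherited adjacency. All sets are finite unions of half-open intervals, and $|X|$ denotes measure. We identify sets with their indicator functions and put $\widehat X=X/|X|$. Write $d_X(v)=|N(v)\cap X|$ and $d=d_V$. For step functions $f,h$ put
$$e(f,h)=\iint_{u\sim v}f(u)h(v)\,du\,dv,\qquad e(f)=\tfrac12e(f,f).$$

For $f\ge0$, the weighted Turán theorem [4] gives $e(f)\le\frac13(\int f)^2$. If the support of $f$ is triangle-free, it gives $e(f)\le\frac14(\int f)^2$.

Let $c=\frac1{16}+\delta$. We take $c=0.066$ and $\delta=0.0035$ for Theorem 1, and $c=0.0655$ and $\delta=0.003$ for Theorem 2. A *half* is a step function $f:V\to[0,1]$ with $\int f=\frac12$. It is *sparse* if $e(f)\le c$.

**Lemma 3.** *If $f$ and $1-f$ are both sparse halves, then $D^b_{2,\infty}(G)\le cn^2+4n$.*

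*Proof.* Let $x_v$ be the average of $f$ on the interval of $v$, and let $F(x)=\sum_{uv\in E(G)}x_ux_v$. Then
$$F(1-x)=|E(G)|-\sum_v\deg(v)x_v+F(x).$$
If nine coordinates are fractional, three of them form an independent set, since $R(3,4)=9$. Some nonzero direction supported on these three preserves both $\sum x_v$ and $\sum\deg(v)x_v$. Along it, $F$ is linear. We can therefore make one more coordinate integral without increasing $F(x)$ or $F(1-x)$.

Eventually at most eight coordinates are fractional. Distributing these vertices so as to balance the partition adds at most $8\cdot n/2$ edges to each side. ∎

**From now on we assume that no half is sparse together with its complement**, and we derive a contradiction.

Put $m=e(V)$. Considering $f\equiv\frac12$ shows that
$$r:=m-4c>0.$$
Let $g=d-2m$ and $\gamma(f)=\int fg$, so that $\gamma(V)=0$. Every half satisfies
$$e(1-f)=e(f)-\gamma(f).\tag{1}$$
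Our assumption therefore gives
$$\gamma(f)<e(f)-c\le0\qquad\text{for every sparse half }f.\tag{2}$$

Halves with triangle-free support are sparse. A second source of sparse halves is the following form of [5, Lemma 3.3].

**Lemma 4.** *If a half $f$ has mass at least $\frac12-y$ on an independent set, where $0\le y\le\frac14$, then $e(f)\le y/2-3y^2/4$. In particular, mass at least $0.32$ implies $e(f)\le0.0657$.*

*Proof.* Replace $f$ by a set with the same mass in each vertex interval. Write this set as $I\cup Y$, with $I$ independent and $|Y|=y$. Let $j=\max_{v\in I}d_Y(v)$. Then $Y$ contains a triangle-free set of measure $j$, so
$$e(f)\le(\tfrac12-y)j+j^2/4+(y-j)y.$$
The right side increases with $j$, and $j\le y$. ∎

## 3. Three independent sets

Let $P,Q,D$ be disjoint independent sets with measures in $(0,\frac12]$, and let $C$ be the rest of $V$. Put $a_1=\frac12-|P|$ and $a_2=\frac12-|Q|$. For $p\in[0,1]$ and $\bar p=1-p$, define
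$$A_p=P+pC+(a_1-p|C|)\widehat D,\qquad\text{so that}\qquad 1-A_p=Q+\bar pC+(a_2-\bar p|C|)\widehat D.$$
Call $D$ a *pivot* of the triple if some $A_p$ is a half with $\gamma(A_p)=0$. The same definition applies to $P$ and $Q$ after permuting the roles.

**Lemma 5.** *At least one of $P,Q,D$ is a pivot. Moreover, $D$ is a pivot if $|D|=\frac12$, or if $|D|\ge0.32$ and $c=0.066$.*

*Proof.* If $|P|+|D|\ge\frac12$, put $H(P,D)=P+a_1\widehat D$. Otherwise let $H(P,D)$ be the unique half of the form $P+D+pC$. Define $H$ in the same way for the other ordered pairs.

Call the pair $\{P,D\}$ *negative* if $\gamma(H(P,D))<0$. This does not depend on the order. Indeed, if $|P|+|D|<\frac12$, then $H(P,D)=H(D,P)$. Otherwise both halves have bipartite support, so both have $\gamma<0$ by (2).

The values of $p$ for which $A_p$ is a half form an interval $[p_0,p_1]$, with $A_{p_0}=H(P,D)$ and $A_{p_1}=1-H(Q,D)$. If $\{P,D\}$ and $\{Q,D\}$ are both negative, or both not negative, the intermediate value theorem shows that $D$ is a pivot. Two of the three pairs have the same type, so their common member is a pivot.

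Under either additional hypothesis, $H(P,D)$ and $H(Q,D)$ are sparse, because each has bipartite support or is covered by Lemma 4. Both pairs are then negative. ∎

For $0\le z\le\frac12$ define
$$L(z)=2\delta+\frac z4-2\sqrt{\delta\Bigl(\delta+\frac{z(1-z)}4\Bigr)}.$$
This function is convex and $L(0)=0$. For $\delta=0.0035$ we have $L(0.063)<0.0068$ and $L(0.15)<0.0223$. Thus, for this $\delta$,
$$L(z)\le0.11z\ \ (z\le0.063),\qquad L(z)\le0.15z\ \ (z\le0.15),\qquad L(\tfrac14)<0.043.\tag{3}$$

**Lemma 6.** *Suppose that $D$ is a pivot. Put $\rho_1=e(P,\widehat D)$, $\rho_2=e(Q,\widehat D)$, $z_1=|P|-\rho_1$ and $z_2=|Q|-\rho_2$. Then:*

(a) *$r>e(P,Q)-L(z)$ whenever $z_1,z_2\le z\le\frac12$;*

(b) *$r>\rho_1\rho_2-\bigl(|P||Q|-e(P,Q)\bigr)$.*

*Proof.* Let $S_1=P+a_1\widehat D$ and $S_2=Q+a_2\widehat D$. These functions may exceed $1$. Put $s_i=c-e(S_i)=c-a_i\rho_i$. Since $a_i+\rho_i\le\frac12$, we have $s_i\ge\delta$.

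With $h=1-S_1-S_2$ we have $A_p=S_1+ph$ and $1-A_p=S_2+\bar ph$. Expanding gives
$$\bar p\,e(A_p)+p\,e(1-A_p)=\bar p\,e(S_1)+p\,e(S_2)+p\bar p\bigl(m-e(S_1+S_2)\bigr).$$
Choose $p$ as in the definition of a pivot. By (1) and our assumption, $e(A_p)=e(1-A_p)>c$. Hence
$$p\bar p\bigl(m-e(S_1+S_2)\bigr)>\bar ps_1+ps_2\ge p\bar p(\sqrt{s_1}+\sqrt{s_2})^2.$$
In particular $p\bar p>0$. Dividing by it and expanding $e(S_1+S_2)$, we obtain
$$r>e(P,Q)+\Gamma,\qquad\text{where}\quad\Gamma=a_2\rho_1+a_1\rho_2+2\sqrt{s_1s_2}-2c.$$

For (a), write $a_i=w_i+u_i$ and $\rho_i=w_i-u_i$, where $w_i=\frac14-\frac{z_i}2$. Then $s_i=c-w_i^2+u_i^2$, and Cauchy–Schwarz gives
$$\Gamma\ge2w_1w_2+2\sqrt{(c-w_1^2)(c-w_2^2)}-2c.$$
Writing $w_i=\sqrt c\cos\theta_i$ with $\theta_i\in[0,\pi/2]$, the right side is $2c(\cos(\theta_1-\theta_2)-1)$. Over $z_1,z_2\in[0,z]$ it is smallest when $\{z_1,z_2\}=\{0,z\}$, where it equals $-L(z)$.

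For (b), note that $s_i\ge\delta+(\frac14-\rho_i)^2$. Hence $\sqrt{s_1s_2}\ge\delta+(\frac14-\rho_1)(\frac14-\rho_2)$. Substituting $a_i=\frac12-\rho_i-z_i$ gives
$$\Gamma\ge-z_1\rho_2-z_2\rho_1\ge\rho_1\rho_2-|P||Q|.\qquad∎$$

## 4. Triangle-free sets

We use the following notation whenever $T$ is a triangle-free set of measure $t<\frac12$. Put
$$M=V\setminus T,\quad\eta=\tfrac12-t,\quad\mu=|M|=\tfrac12+\eta,\quad e_T=e(T),\quad\sigma=e_T+\eta t-c.$$
Let $\alpha$ be the larger of $t/2$ and the maximum measure of an independent subset of $T$. Put $\tau=t-\alpha$ and $u=\alpha-t/2$. Thus
$$e_T=\sigma+c-\frac\eta2+\eta^2,\qquad\tau=\frac14-\frac\eta2-u,\qquad\alpha\tau=\frac1{16}-\frac\eta4+\frac{\eta^2}4-u^2.\tag{4}$$

The *defect* of $v\in M$ is $\omega(v)=t-d_T(v)$, and the total defect is $U=\int_M\omega$. The common neighbourhood of an edge is independent, so
$$\omega(v)+\omega(v')\ge\tau\qquad\text{for adjacent }v,v'\in M.\tag{5}$$

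Let $0\le X\le M$ be a function with $\int X=\eta$. If $M-X$ is sparse, then $e(T+X)>c$, which says
$$\sigma>\int X\omega-e(X).\tag{6}$$

The next lemma refines the edge-neighbourhood argument of Erdős, Faudree, Pach and Spencer [3].

**Lemma 7.** *We have $e_T\le\alpha\tau$. If $e_T>0$, there are disjoint nonempty independent sets $P,Q\subseteq T$ with*
$$e(P,Q)\ge b:=\frac{2e_T^2}{\alpha\tau}-e_T.$$

*Proof.* All degrees within $T$ are at most $\alpha$. If $T$ has an independent set $Y$ of measure $\alpha$, every edge of $T$ meets $T\setminus Y$, so $e_T\le\alpha\tau$. Otherwise $\alpha\tau=t^2/4\ge e_T$, and we let $Y$ contain half of $T$ within each vertex interval. In both cases $|Y|=\alpha$ and $\int_Yd_T\le e_T$.

Apply $x\log x\ge x\log k+x-k$ with $k=e_T/\alpha$ on $Y$ and $k=e_T/\tau$ on $T\setminus Y$. Since $\tau\le\alpha$ and $\int_Yd_T\le e_T$, this gives
$$\int_Td_T\log d_T\ge e_T\log\frac{e_T^2}{\alpha\tau}.$$
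By Jensen's inequality, a uniformly random ordered edge $vv'$ of $T$ therefore satisfies $\mathbb E[d_T(v)d_T(v')]\ge e_T^2/(\alpha\tau)$.

Take $P=N(v)\cap T$ and $Q=N(v')\cap T$. Then
$$e(P,Q)\ge\int_Pd_T+\int_Qd_T-e_T,$$
and each of the two integrals has expectation $\mathbb E[d_T(v)d_T(v')]$. ∎

We shall use the tangent bound, valid for every real $\theta$,
$$b\ge(4\theta-1)e_T-2\theta^2\alpha\tau.\tag{7}$$
If an independent set $D\subseteq M$ has average defect $z$, then $z_1+z_2\le z$ in Lemma 6. Hence
$$r>b-L(z)\qquad\text{if }D\text{ is a pivot of }P,Q,D.\tag{8}$$

## 5. A large independent set

Let $a=0.44$ in the setting of Theorem 1, and $a=\frac12$ in that of Theorem 2.

**Proposition 8.** *There is no independent set of measure $a$.*

*Proof.* Suppose that $I$ is such a set. Let $T$ be a largest set of the form $N(w)\setminus I$. Then $t<\frac12$, since otherwise a half inside $T$ and its complement would both be sparse. Put $S=M\setminus I$ and $s=|S|=\eta+\frac12-a$. Let $z$ be the average defect on $I$.

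The choice of $T$ gives $d_S(v)\le\omega(v)$ for all $v\in M$. In particular $2e(S)\le\int_S\omega$, so
$$\varphi:=U-e(M)\ge\frac12\int_S\omega+\int_I(\omega-d_S)\ge e(S).$$
By (5), $\int_S\omega\ge d_S(v)(\tau-\omega(v))$ for each $v\in I$. Also, pointwise on $I$,
$$\tfrac12d_S(\tau-\omega)+a(\omega-d_S)=\tfrac12\omega(\tau-d_S)+(a-\tfrac\tau2)(\omega-d_S)\ge\tfrac12\omega(\tau-s).$$
Averaging over $I$ gives $\varphi\ge z(\tau-s)/2$. Since $m=e_T+t\mu-\varphi$, we have
$$0<r=e_T-\eta^2-4\delta-\varphi.\tag{9}$$

We claim that $M-\eta\widehat I$ is sparse. From (9) and $e_T\le t^2/4$,
$$0\le e(S)<\tfrac1{16}-4\delta-\tfrac14\eta-\tfrac34\eta^2,$$
so $\eta<0.15$. If $a=\frac12$, or if $a=0.44$ and $\eta\le0.12$, the claim follows from Lemma 4 with $y=s$. If $a=0.44$ and $\eta>0.12$, then
$$e(M-\eta\widehat I)\le e(S)+s(\tfrac12-s)<0.0749+0.13\eta-1.75\eta^2<0.0653.$$
This proves the claim.

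Now (6) gives $\sigma>\eta z$. Since $\sigma\le\eta(1-3\eta)/4-\delta$, it follows that $z<\frac14-\sqrt{3\delta}$.

By (9), $e_T>0$. Take $P,Q$ from Lemma 7. By Lemma 5, $I$ is a pivot of $P,Q,I$, so (8) and (9) yield
$$0>b-e_T+\eta^2+4\delta+\tfrac12z(\tau-s)-L(z).\tag{10}$$
We bound the right side from below using (4), (7) and $\sigma>\eta z$. Each resulting expression is concave in $z$. It therefore suffices to check the endpoints of an interval of $z$, by completing the squares in $\eta$ and $u$.

*The case $a=0.44$, $\delta=0.0035$.* Here $z<0.15$. With $\theta=0.9$, the right side of (10) is at least
$$0.01835-0.395\eta+2.195\eta^2+1.62u^2+z(0.095+0.85\eta-\tfrac u2)-L(z).$$
This exceeds $0.0005$ at $z=0$. By (3), it exceeds $0.001$ at $z=0.15$. This contradicts (10).

*The case $a=\frac12$, $\delta=0.003$.* Here $z<0.156$, $L(0.05)<0.0052$ and $L(0.156)<0.0243$. For $z\le0.05$, the choice $\theta=0.77$ gives the lower bound
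$$0.0086-0.244\eta+1.78\eta^2+1.18u^2+z(0.125-\tfrac u2)-L(z),$$
which exceeds $0.0002$ at $z=0$ and at $z=0.05$. For $z\ge0.05$, the choice $\theta=0.9$ gives
$$0.01555-0.395\eta+2.195\eta^2+1.62u^2+z(0.125+0.85\eta-\tfrac u2)-L(z),$$
which exceeds $0.001$ at $z=0.05$ and at $z=0.156$. Again this contradicts (10). ∎

Together with Lemma 3, this **proves Theorem 2**.

For the rest of the paper $c=0.066$ and $\delta=0.0035$, and every independent set has measure less than $0.44$.

## 6. A neighbourhood with large degree sum

Put $\varepsilon=2m-\frac12=0.028+2r$. Since $m\le\frac13$, we have $r<0.07$.

**Lemma 9.** *If $d(v)\ge\frac12$, then $\gamma(N(v))<g(v)^2-0.23g(v)$.*

*Proof.* Write $d=d(v)=\frac12+\xi$, $y=g(v)=\xi-\varepsilon$ and $W=-\gamma(N(v))$. Suppose for a contradiction that
$$W\le y(0.23-y).\tag{11}$$
Let $Y$ be a largest independent subset of $N(v)$. Put $q=|Y|<\frac12$ and $Y'=N(v)\setminus Y$. Since $N(v)$ is triangle-free, all degrees within it are at most $q$.

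The half $N(v)/(2d)$ is sparse and has $e\le q/(8d)$. So (2) gives $W>2cd-q/4$. With (11), this yields
$$q>0.278784+1.056r+4y^2-0.392y>0.269+1.056r.\tag{12}$$

Next let $f=\beta'Y'+\beta Y$ be a half with $\beta\ge\beta'/2>0$. Since $2e(Y')+e(Y',Y)\le|Y'|q$, we have
$$e(f)\le\beta'|Y'|\cdot\beta q=\tfrac1{16}-(\beta q-\tfrac14)^2.$$
By (2),
$$\beta'W>\delta+(\beta q-\tfrac14)^2+(\beta-\beta')\gamma(Y).\tag{13}$$

Finally, consider the half $F=(V\setminus Y)/(2-2q)$. A direct calculation and (1) give
$$e(F)=\frac{(1-2q)m-\gamma(Y)}{4(1-q)^2},\qquad e(1-F)=\frac{(1-2q)(m+\gamma(Y))}{4(1-q)^2}.$$
One of these exceeds $c$. Hence
$$\gamma(Y)>\frac{0.264q^2}{1-2q}-r\qquad\text{or}\qquad-\gamma(Y)>0.264q^2-(1-2q)r.\tag{14}$$

*Case 1: the first alternative in (14) holds.* Put $x=q-\frac14$. We have $r<x-0.019$ by (12), and $1/(1-2q)\ge2(1+4x)$. Therefore
$$\gamma(Y)+\delta+x^2>0.0555-0.604x+2.584x^2>0.1(\tfrac14-x).$$
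Apply (13) with $\beta=1$ and $1/\beta'=1+\xi/(\frac14-x)$. This gives $W>\delta+0.1\xi\ge0.0063+0.1y$. Since $y(0.13-y)<0.0043$, this contradicts (11).

*Case 2: the second alternative holds and $\xi\le q/2$.* Put $K=0.264+8r$. Apply (13) with $\beta'=1$ and $\beta=1-\xi/q$, use $1/q\le4$, and minimise over $q$:
$$W>\delta+(q-\xi-\tfrac14)^2+\xi(Kq-4r)\ge\delta+(0.066-2r)\xi+(K-\tfrac14K^2)\xi^2.$$
For $0<r<0.07$ we have $K-K^2/4\ge0.24+5r$. Hence
$$W-y(0.23-y)>(1.24+5r)\xi^2-(0.22+6r)\xi+0.0107+0.572r+4r^2.$$
The discriminant of this quadratic in $\xi$ is
$$-(0.004672+0.41112r-4.72r^2+80r^3),$$
which is negative for $0<r<0.07$. This contradicts (11).

*Case 3: the second alternative holds and $\xi>q/2$.* Put $x=\frac12-q$, so that $r<0.219-0.946x$ by (12). Apply (13) with $\beta'=2\beta=1/(2d-q)<1$:
$$W>\delta+\tfrac14x^2+0.132(\tfrac12-x)^2-xr>0.0365-0.351x+1.328x^2>0.0133.$$
But (11) gives $W\le0.23^2/4=0.013225$. ∎

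We have $\int\gamma(N(v))\,dv=\int d(v)g(v)\,dv=\int g^2$ and $\int g=0$. Hence some $w$ satisfies $\gamma(N(w))\ge g(w)^2-0.23g(w)$. By Lemma 9, $d(w)<\frac12$.

**Fix $T=N(w)$**, with the notation of Section 4. Since $g(w)=-(\eta+\varepsilon)$,
$$\gamma(T)\ge(\eta+\varepsilon)(\eta+\varepsilon+0.23).\tag{15}$$
This has two consequences. First,
$$e(M)=e_T+2\eta m-\gamma(T)\le\tfrac1{16}-\tfrac34\eta^2-\eta(\varepsilon-0.02)-\varepsilon(\varepsilon+0.23)<c.$$
Thus (6) holds for every $0\le X\le M$ of mass $\eta$. In particular,
$$\text{an independent subset of }M\text{ of measure at least }\eta\text{ has average defect less than }\sigma/\eta.\tag{16}$$

Second,
$$\gamma(T)=2e_T+t\mu-U-2mt=2\sigma+2c-U-(\eta+\varepsilon)t.$$
So (15) says that $2\sigma+2c-U\ge(\eta+\varepsilon)(0.73+\varepsilon)$. With $B=1.572+2\eta$, this reads
$$Br+4r^2+U\le2\sigma+0.110776-0.758\eta.\tag{17}$$
By (4) and (17), $e_T>0.0106-0.121\eta+\eta^2>0$. **Fix $P,Q$ as in Lemma 7.**

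## 7. Proof of Theorem 1

We shall find an independent set $D\subseteq M$ such that none of $P,Q,D$ is a pivot, contradicting Lemma 5.

### 7.1. When $D$ cannot be a pivot

The set $Z=\{v\in M:\omega(v)<\tau/2\}$ is independent by (5). Hence $|M\setminus Z|>\eta+0.06$. Taking $X\subseteq M\setminus Z$ in (6) gives
$$\sigma>\eta\tau/2-\eta^2/3.\tag{18}$$

**Lemma 10.** *Let $D\subseteq M$ be a nonempty independent set with average defect $z$. If*
$$U-2L(z)\ge(0.03+0.4\eta)\tau,\tag{19}$$
*then $D$ is not a pivot of $P,Q,D$.*

*Proof.* Since $Br+4r^2\ge2r-(0.214-\eta)^2/4$, inequality (17) gives
$$2r+U\le2\sigma+0.122225-0.865\eta+0.25\eta^2.$$
If $D$ is a pivot, then (8) and (7) with $\theta=0.8$ give $r>2.2e_T-1.28\alpha\tau-L(z)$. Combining these with (4),
$$0>2.4\sigma+U-2L(z)+0.008175-0.695\eta+3.51\eta^2+2.56u^2.$$
By (18) and (19), the right side is at least
$$0.015675-0.31\eta+1.91\eta^2-(0.03+1.6\eta)u+2.56u^2.$$
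Minimising over $u$, this is at least $0.0155-0.32\eta+1.66\eta^2$. The last quadratic has negative discriminant, so it is positive, a contradiction. ∎

Suppose that $|Z|\ge0.32$. The average defect $z$ of $Z$ is less than $\frac18$, and $U\ge0.32z+(\eta+0.06)\tau/2$. By (3), $Z$ satisfies (19), although it is a pivot by Lemma 5. Therefore $|Z|<0.32$, and
$$U\ge U_0:=(\eta+0.18)\tau/2.$$
Let $\bar\omega=U/\mu$ be the average defect on $M$.

**Lemma 11.** *Inequality (19) holds whenever $0\le z\le\min\{\frac14,\frac43\bar\omega\}$.*

*Proof.* Put $z_0=4U_0/(3\mu)$. Since $\tau\le(1-\mu)/2$,
$$z_0\le\tfrac13(1.32-\mu-0.32/\mu)<0.063.$$
For $z\le z_0$, (3) gives
$$U-2L(z)\ge U_0-0.22z_0\ge U_0(1-0.2934/\mu)\ge(0.03+0.4\eta)\tau.$$
The last step is equivalent to $0.2\eta^2-0.0734\eta+0.007188\ge0$, which holds for all $\eta$.

For $z_0\le z\le\frac14$, use $U-2L(z)\ge\frac34\mu z-2L(z)$. This lower bound is concave in $z$. At $z_0$ it is at least $U_0-0.22z_0$, which we have just estimated. At $z=\frac14$ it is at least $0.00775+0.1875\eta$, by (3). This suffices because $\tau\le\frac14$. ∎

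### 7.2. Independent sets in $M$

Put
$$\nu=\frac{e_T}\alpha\le\tau,\qquad\lambda=\mu-\frac U\nu,\qquad\Delta=\frac{2\nu(\tau-\nu)}\tau,\qquad\zeta=\min\Bigl\{\bar\omega,\frac\sigma\eta\Bigr\}.$$
Then $b/\alpha=\nu-\Delta$.

Let $D^*$ be the common neighbourhood in $M$ of a uniformly random edge of $T$. This set is independent. For $v\in M$, the edges of $T$ meeting $T\setminus N(v)$ have measure at most $\alpha\omega(v)$. Writing $x_+=\max\{x,0\}$, we obtain
$$\mathbb P(v\in D^*)\ge(1-\omega(v)/\nu)_+,\qquad\mathbb E|D^*|\ge\lambda.\tag{20}$$

**Lemma 12.** *We have $\lambda\ge\eta$, $\sigma>0$, and*
$$\Phi:=\lambda(\nu-\zeta)-\min\{\lambda,0.32\}\Delta\ \ge\ r.$$

*Proof.* Put
$$x=\nu+\eta-\tfrac14,\qquad k=\eta\nu-\sigma,\qquad R=0.014+\eta^2+tx+2k.$$
From $e_T=\nu(t-\tau)$ we get $k=\delta+x^2+\nu(\tau-\nu)$. Substituting $U=\nu(\mu-\lambda)$ into (17) gives
$$0<Br\le\nu\lambda-R.\tag{21}$$
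With $j=\frac18-\frac\eta2$, expansion shows that
$$R-\eta\nu\ge2(x+j)^2+1.5\eta^2-0.01025.\tag{22}$$

*Step 1: $\lambda\ge\eta$.* Suppose that $\lambda<\eta$. By (21) and (22),
$$2(x+j)^2+1.5\eta^2<0.01025,$$
so $j>0.083$. Also $\bar\omega=\nu(1-\lambda/\mu)>\nu-\eta/2$. Applying (6) to $X=\eta\widehat M$ gives $\sigma>\eta\bar\omega-\eta^2/3$, and hence $\delta+x^2\le k<5\eta^2/6$. Consequently
$$2(x+j)^2+1.5\eta^2>2(x+j)^2+1.8x^2+0.0063\ge0.9j^2+0.0063>0.012,$$
a contradiction.

*Step 2: $\sigma>0$ and $R>0$.* By Step 1, (20) and (16), we have $\sigma>0$. Thus $\eta\nu>\delta+x^2$. Since $x^2+2(x+j)^2\ge\frac23j^2$, inequality (22) gives
$$R>0.0036-\tfrac1{12}\eta+\tfrac53\eta^2>0.$$

*Step 3: $\Phi\ge r$.* Define
$$f(y)=B\bigl(y(\nu-\zeta)-\min\{y,0.32\}\Delta\bigr)-\nu y+R.$$
By (21), it suffices to prove $f(\lambda)\ge0$. Put $\lambda'=\mu(\nu-\zeta)/\nu\ge\lambda$. We first show that
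$$f(y)>0\qquad\text{if }y=\lambda'\text{ or }4\eta/B\le y\le\lambda'.\tag{23}$$

For such $y$, since $\eta(\nu-\zeta)\ge k$,
$$By(\nu-\zeta)=4\eta(\nu-\zeta)+(By-4\eta)\frac{\nu\lambda'}\mu\ge4k+(By-4\eta)\frac{\nu y}\mu.$$
Minimising the resulting quadratic in $y$ gives
$$f(y)\ge R+4k-\frac{(\mu+4\eta)^2}{4B\mu}\,\nu-0.32B\Delta.$$
The fraction is at most $0.08+1.7\eta$, because
$$4B\mu(0.08+1.7\eta)-(\mu+4\eta)^2=0.00152+\eta(1.16784-6.8704\eta+13.6\eta^2)>0.$$
With $h=0.168+0.22\eta$ we have $0.64B\le6h$, and so
$$0.32B\Delta-6\nu(\tau-\nu)\le6\,\frac\nu\tau(\tau-\nu)(h-\tau)\le1.5(h-\nu)^2.$$
Using $\nu=\frac14-\eta+x$ and then minimising over $x$, we conclude that
$$\begin{aligned}
f(y)&\ge0.035+\eta^2+tx+6x^2-(0.08+1.7\eta)\nu-1.5(h-\nu)^2\\
&=0.004914-0.04488\eta+0.4674\eta^2+(0.174+0.96\eta)x+4.5x^2\\
&\ge0.003232-0.06344\eta+0.4162\eta^2>0.
\end{aligned}$$
This proves (23).

If $\zeta=\bar\omega$, then $\lambda=\lambda'$ and we are done. Otherwise $2\sigma<2\eta\bar\omega\le U$. Then (17) gives $\eta<0.147$, and hence $4\eta/B<0.32$. If $\lambda\ge4\eta/B$, then (23) applies directly. If not, $\lambda$ lies in the interval $[0,\min\{4\eta/B,\lambda'\}]$. On this interval $f$ is linear, and it is positive at both endpoints by Step 2 and (23). ∎

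### 7.3. The choice of $D$

Let $\ell=\nu-\Delta$ if $\lambda\le0.32$, and $\ell=\nu$ otherwise. By Lemma 12, $\lambda(\ell-\zeta)\ge\Phi>0$, so $0\le\zeta<\ell\le\nu$.

Choose an independent set $D\subseteq M$ maximising
$$J=\int_D(\ell-\omega).$$
Every subset of $D^*$ is independent, and the function $x\mapsto(1-x/\nu)_+(\ell-x)_+$ is convex. Hence (20) and Jensen's inequality give
$$J\ge\mathbb E\int_{D^*}(\ell-\omega)_+\ge\mu(1-\bar\omega/\nu)(\ell-\bar\omega)_+=\lambda(\ell-\bar\omega)_+.\tag{24}$$
Moreover, some outcome of $D^*$ has measure at least $\lambda\ge\eta$, so (16) gives $J\ge\lambda(\ell-\sigma/\eta)_+$. Thus
$$J\ge\lambda(\ell-\zeta)>0.\tag{25}$$
In particular $D$ is nonempty, and its average defect $z$ satisfies $z<\ell\le\frac14$.

**The set $D$ is not a pivot.** We check that $z\le\frac43\bar\omega$. This is clear if $\bar\omega\ge\ell$. Otherwise put $x=\bar\omega/\ell<1$. Then $|D|z\le U=\mu\ell x$, while (24) gives $J\ge\mu\ell(1-x)^2$. Therefore
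$$\frac z\ell=\frac{|D|z}{|D|z+J}\le\frac x{x+(1-x)^2}\le\frac43x.$$
By Lemmas 10 and 11, $D$ is not a pivot. Lemma 5 then also shows that $|D|<0.32$.

**Neither $P$ nor $Q$ is a pivot.** By symmetry, suppose that $P$ is one. Put
$$z_1=|P|-e(P,\widehat D),\qquad z_2=|Q|-e(Q,\widehat D),\qquad\rho=\frac{e(P,Q)}{|P|}.$$
Then $z_1+z_2\le z$. Lemma 6(b), with $P$ in the role of the pivot, gives
$$r>\rho\,|D|\Bigl(1-\frac{z_1}{|P|}\Bigr)-|D|z_2\ge|D|\bigl(\min\{\rho,|P|\}-z\bigr).$$
Since $|P|,|Q|\le\alpha$, both $\rho$ and $|P|$ are at least $e(P,Q)/\alpha\ge\nu-\Delta$. Using (25), the choice of $\ell$, and $|D|<0.32$, we obtain
$$r>|D|(\nu-\Delta-z)=J-|D|(\ell-\nu+\Delta)\ge\Phi.$$
This contradicts Lemma 12.

So none of $P,Q,D$ is a pivot, contradicting Lemma 5. Hence some half is sparse together with its complement, and Lemma 3 proves Theorem 1. ∎
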